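\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{property}{Property}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Statistical thermodynamics for choice models on graphs with finite transmittance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The thermodynamic description of route choice is extended from independent passengers to passengers who compete for nodes and links.
It is shown that statistical sums over self-avoiding and mutually avoiding routes can be approximated to any relative accuracy, and their states sampled, in randomized polynomial time on every directed network whose matrix of Boltzmann factors has spectral radius at most 1.
The number of passengers is arbitrary and the network may contain cycles.
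The constant 1 cannot be increased unless NP${}={}$RP.
The derivation rests on an exact identity which turns the statistical sum into a weighted count of common bases of two matroids, to which a recent algorithm of Chen and Liu applies.
The same identity shows that the number of passengers fluctuates no more than a binomial variable.
The results are applied to the grand canonical ensemble of all markets, to the recursive logit model with affine congestion on cyclic networks, and to acyclic networks with arbitrary nondecreasing costs and hard capacities.
In all cases the passengers share one set of destinations; prescribing origin--destination pairs is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

A traveller who selects a route also changes the choices left to others.
Consider an air passenger who wants to change planes at a busy airport.
If the last seat on the onward flight is taken, the passenger turns to another connection and may there displace someone who started from a different city.
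A choice model meant to predict loads and their fluctuations must therefore describe all passengers jointly.

Majka and Wi\'slicki \cite{mw} formulated route choice as equilibrium statistical mechanics.
Routes are self-avoiding paths, disutility takes the place of energy, and the Boltzmann measure reproduces the logit model.
Their passengers are independent, so the statistical sums factorize, and they evaluate these sums for three symmetric topologies.
They name two obstacles to going further: the factorial growth of the number of configurations, and the correlations caused by finite transmittance of nodes and finite size of planes.
The present paper treats both.

For independent passengers the enumeration of routes is usually avoided by changing the choice set.
One either restricts it to an acyclic subnetwork \cite{dial} or admits all walks, as in Markovian assignment and the {\it recursive logit} model \cite{akamatsu,ffk}.
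Sums over all walks converge when the spectral radius $\rho$ of the matrix of Boltzmann factors is below 1.
For interacting passengers the equilibrium measure is the Gibbs measure of Rosenthal's potential (cf.\ refs \cite{rosenthal,blume,hazelton}).
Kleer \cite{kleer} sampled it in polynomial time on extension-parallel networks, a subclass of the series-parallel ones, and asked which other congestion games allow this.
Qiao and Sun \cite{qs} recently gave a practical Markov chain for several markets on acyclic route sets, without a general bound on its mixing time.

Passengers who exclude each other form a system of vertex-disjoint paths.
Determinantal formulae count such systems with signs \cite{lgv}, and on networks with cycles they also involve loops \cite{fomin}.
On an acyclic network the unsigned sum is a permanent and can be approximated \cite{jsv}.
With cycles, the permanent counts in addition closed circuits which carry no passenger, and it may be too large by an exponential factor.

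We remove these circuits exactly when $\rho\le1$.
The statistical sum for any number of passengers then becomes a weighted count of common bases of two matroids (Property \ref{p:id}).
This gives polynomial-time evaluation and sampling (Property \ref{p:main}) and bounds on fluctuations (Property \ref{p:fluct}), up to a threshold which cannot be improved (Property \ref{p:hard}).
We then pass from exclusion to congestion costs (Property \ref{p:cong}).
To our knowledge, no earlier polynomial-time guarantee covers arbitrarily many interacting passengers on general networks with cycles.

The Monte Carlo algorithm itself is not ours.
Approximate counting of common bases was achieved in 2026 by OpenAI \cite{openai} and by Chen and Liu \cite{cl}, whose weighted version we use.
The closest earlier result is an application in ref.\ \cite{cl}, which approximates the probability that {\it at least one} system of disjoint paths survives independent failures of edges.
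A statistical sum instead adds up the weights of all such systems.
Letting each vertex select one outgoing arc is an idea from cycle popping \cite{wilson} and from the linear threshold model, where it expresses sums over single paths \cite{kkt}.
The correspondence between disjoint paths and matchings is due to Ingleton and Piff \cite{ip}.
Our step is to combine these two devices so that the circuits cancel.

\section{Assumptions and fundamentals of the model}

\subsection{Specification of the system}

The system is a finite directed graph $G=(V,E)$ without loops; parallel arcs are allowed.
Its vertices are divided into {\it origins} $\cO$, which have no incoming arcs, {\it destinations} $\cD$, which have no outgoing arcs, and the interior $I$.
Each vertex is a resource for one passenger, such as an airport of unit transmittance, a gate or a seat.
An arc $e$ has disutility $u_e$ and Boltzmann factor $w_e=e^{-\beta u_e}$, which we take to be a positive rational number.
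We write $e^+$ for the head of $e$ and $\out(v)$ for the arcs leaving $v$.

A {\it route} is a self-avoiding path from $\cO$ to $\cD$.
A {\it state} is a set $L$ of pairwise vertex-disjoint routes.
Its disutility is $\bar U(L)=\sum_{e\in L}u_e$ and its weight is $w(L)=e^{-\beta\bar U(L)}$.
For $A\subseteq\cO$ and $B\subseteq\cD$ with $|A|=|B|$, let
\begin{equation}
Z(A,B)=\sum_{L:A\to B}w(L),
\end{equation}
where $L$ uses exactly the origins $A$ and the destinations $B$, paired in any way.
The canonical and the grand canonical sums are
\begin{equation}
Z_N=\!\!\sum_{|A|=|B|=N}\!\!Z(A,B),\qquad \Xi(z)=\sum_N z^NZ_N,
\label{eq:sums}
\end{equation}
with $z=e^{\beta\mu}$ and $Z_0=1$.
The entry $W_{vv'}$ of the matrix $W$ is the total weight of the arcs from $v$ to $v'$, and $\rho$ is the spectral radius of $W$.

We call an ensemble {\it tractable} if two tasks can be done in time polynomial in the input length and in $1/\varepsilon$.
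The first is to estimate its statistical sum within a factor $1\pm\varepsilon$, with probability at least $3/4$.
The second, when the sum is positive, is to draw a state from a law within total variation distance $\varepsilon$ of the Boltzmann law.

Small changes of weights are harmless.
Suppose the weight of each state is multiplied by a factor $\vartheta\in[0,1]$ with
\begin{equation}
\langle\vartheta\rangle\ge1-\delta.
\label{eq:rew}
\end{equation}
Then the sum is multiplied by $\langle\vartheta\rangle$.
The new law is pointwise at least $\vartheta$ times the old one, so the two differ by at most $\delta$ in total variation.

\subsection{Lorentzian polynomials and approximate counting}
\label{s:tools}

We write $x^F=\prod_{i\in F}x_i$, and $e_k$ denotes the $k$-th elementary symmetric polynomial.
A homogeneous polynomial with nonnegative coefficients is {\it Lorentzian} if it and all its iterated partial derivatives are either zero or log-concave on the positive orthant.
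We need the following results of Br\"and\'en and Huh \cite{bh}.
\begin{enumerate}
\item[(L1)] Nonnegative linear forms are Lorentzian, and so is the sum of $x^F$ over the bases $F$ of any matroid.
Conversely, the support of a nonzero multi-affine Lorentzian polynomial is the set of bases of a matroid.
\item[(L2)] The class is closed under products, nonnegative linear substitutions, derivatives in nonnegative directions, and limits.
\item[(L3)] The form $\sum_f\binom Kf b_fx^fy^{K-f}$ is Lorentzian exactly when the nonnegative sequence $b_f$ is log-concave and has no internal zeros.
In that case its polarization
\[
\sum_f\binom Kf^{-1}b_f\,e_f(x_1,\ldots,x_K)\,e_{K-f}(y_1,\ldots,y_K)
\]
is also Lorentzian.
\end{enumerate}

The algorithmic input is the theorem on log-concave subset convolution of Chen and Liu \cite{cl}.
\begin{enumerate}
\item[(CL)] Let $m_1,m_2$ be nonnegative functions on the subsets of an $n$-element set $\Omega$, given by evaluation oracles.
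Assume that both polynomials $\sum_Fm_i(F)x^F$ are log-concave on the positive orthant.
Assume that one set in each support is known, together with a bound $\kappa$ on the ratio of any two nonzero values of either function.
Then
\begin{equation}
\sum_{F\subseteq\Omega}m_1(F)\,m_2(\Omega\setminus F)
\label{eq:cl}
\end{equation}
can be estimated within $1\pm\varepsilon$, with probability at least $3/4$, using $\tilde O\big(n^{11}(n+\ln\kappa)^2/\varepsilon^2\big)$ arithmetic operations and oracle calls.
\end{enumerate}

For Lorentzian polynomials this also gives a sampler of $F$.
Forcing an element into or out of $F$ differentiates one polynomial and sets a variable to zero in the other, so by (L2) both remain Lorentzian.
By (L1), a new set in each support, if there is one, is found by a single basis exchange.
The elements of $F$ can thus be drawn one at a time from estimated conditional probabilities \cite{jvv}.

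\subsection{Elimination of closed circuits}
\label{s:id}

Assume $\rho<1$.
The vector $h=(1-W)^{-1}{\bf 1}=\sum_{k\ge0}W^k{\bf 1}$ is positive and rational, and it satisfies
\begin{equation}
h_v=1+\sum_{e\in\out(v)}w_eh_{e^+}.
\label{eq:h}
\end{equation}
In particular $h_d=1$ for $d\in\cD$.

Put $R=I\cup\cD$.
Attach to each $v\in R$ a {\it stub} $v^\dagger$, and let $\Omega$ consist of all arcs and all stubs.
An arc is {\it owned} by its tail, and the stub $v^\dagger$ is owned by $v$.
Give these elements the weights
\begin{equation}
a_e=w_eh_{e^+},\qquad a_{v^\dagger}=1,
\end{equation}
and put $a(F)=\prod_{\omega\in F}a_\omega$.
By eq.\ (\ref{eq:h}), the elements owned by $v\in R$ have total weight $h_v$.

A {\it signpost set of type} $(A,B)$ contains exactly one element owned by each vertex of $A\cup I\cup(\cD\setminus B)$, and nothing else.
Since $|A|=|B|$, it has $|R|$ elements.
Each vertex has at most one outgoing arc in such a set $F$.
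Hence $F$ contains at most one state $L:A\to B$, which is found by following the signposts from $A$.

The {\it ends} of an arc are those of its two endpoints which lie in $R$, and the only end of $v^\dagger$ is $v$.
Call a subset of $\Omega$ independent if its elements can be assigned to pairwise distinct ends.
This defines a transversal matroid $\cM$ \cite{ef} of the bicircular kind \cite{matthews}.
Independence is tested by bipartite matching.
The stubs form a base, so the rank is $|R|$.
We claim that a signpost set $F$ of type $(A,B)$ is a base of $\cM$ if and only if it contains a state $L:A\to B$.

Suppose first that $L\subseteq F$.
Assign each arc of $L$ to its head and every other element of $F$ to its owner.
The heads are the vertices of $R$ on $L$, and the other owners are the vertices of $R$ off $L$.
The assignment is a bijection onto $R$, so $F$ is a base.

Conversely, let $F$ be a base and fix an assignment.
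The arc owned by $o\in A$ has only one end, its head $v_1$, and is assigned to it.
If $v_1\notin B$, then $v_1$ owns an element of $F$.
This element cannot be assigned to $v_1$, which is already taken.
It is therefore an arc, and it is assigned to its head $v_2$.
Continuing, we obtain from each $o\in A$ a trajectory all of whose arcs are assigned to their heads.
Only one element is assigned to each vertex, so two arrivals at a vertex must use the same arc and come from the same predecessor.
Tracing back to the origins, which have no incoming arcs, shows that no trajectory repeats a vertex and no two trajectories meet.
Each trajectory therefore stops, and it can stop only in $B$.
As $|A|=|B|$, the trajectories form a state $A\to B$.
This proves the claim.

Now fix $L:A\to B$ and sum over the signpost sets which contain it.
The arcs of $L$ contribute $w(L)\prod_{v\in R\cap L}h_v$.
Each vertex $v\in R\setminus L$ chooses its element freely and contributes $h_v$.
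The product $H=\prod_{v\in R}h_v$ does not depend on $L$.
We have obtained

\begin{property}
\label{p:id}
Let $\rho<1$. A signpost set of type $(A,B)$ is a base of $\cM$ exactly when it contains a state $L:A\to B$, and this state is unique. The bases containing a given $L$ have total weight $Hw(L)$. Hence
\begin{equation}
Z(A,B)=\frac1H\sum_{\substack{F\ {\rm of\ type}\ (A,B)\\ F\ {\rm base\ of}\ \cM}}a(F).
\label{eq:id}
\end{equation}
\end{property}

Each base must be counted once here, however many assignments it has.
Signposts away from the routes may form directed cycles, and each cycle can be assigned in two ways, to its heads or to its tails.
Counting assignments gives a permanent, in which the second copy of each cycle appears as an unwanted circuit of weight $\prod w_e$.
Counting bases keeps one copy, which is absorbed in $H$.

\section{Equilibrium statistical ensembles}

\subsection{The canonical ensemble}

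It is convenient to allow an interaction between the terminals.
Let
\begin{equation}
\phi(\xi,\eta)=\sum_{|A|=|B|}\phi(A,B)\,\xi^A\eta^{\cD\setminus B}
\end{equation}
be a multi-affine Lorentzian polynomial in variables $\xi_o$ $(o\in\cO)$ and $\eta_d$ $(d\in\cD)$.
We assume that its coefficients are rational and computable in polynomial time, and that one nonzero coefficient is known.
The $\phi$-{\it ensemble} gives the state $L:A\to B$ the weight $\phi(A,B)w(L)$.
Its statistical sum is denoted by $Z_\phi$.
A monomial $\phi$ yields $Z(A,B)$.
The choice $\phi=e_N(\xi)\,e_{|\cD|-N}(\eta)$, which is Lorentzian by (L1) and (L2), yields $Z_N$.

Let $\rho<1$, and introduce a variable $x_\omega$ for each $\omega\in\Omega$.
For $v\in V$, let $X_v$ be the sum of $a_\omega x_\omega$ over the elements owned by $v$.
Define
\begin{eqnarray}
M_1(x)&=&\phi\big((X_o)_{o\in\cO},(X_d)_{d\in\cD}\big)\prod_{v\in I}X_v,\nonumber\\
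M_2(x)&=&\sum_{F\ {\rm base\ of}\ \cM}x^{\Omega\setminus F}.
\end{eqnarray}
Every element has one owner, so $M_1$ is multi-affine.
Its coefficient $m_1(F)$ equals $\phi(A,B)a(F)$ if $F$ is a signpost set of type $(A,B)$, and vanishes otherwise.
It is Lorentzian by (L1) and (L2).
The polynomial $M_2$ is the basis polynomial of the dual of $\cM$, so it is Lorentzian too; call its coefficients $m_2$.

Both coefficient functions are computable in polynomial time, and their nonzero values have polynomial bit length.
The set $E$ lies in the support of $m_2$.
A set in the support of $m_1$ is obtained from the known coefficient of $\phi$, after removing by basis exchanges any origins without outgoing arcs.
If that removal is impossible, then $Z_\phi=0$.

By Property \ref{p:id}, the sum (\ref{eq:cl}) equals $HZ_\phi$, and (CL) estimates it.
By the same property, the state contained in a sampled base has the law of the $\phi$-ensemble.

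For $\rho=1$, multiply every $w_e$ by $1-\varepsilon/(2|V|)$.
This makes $\rho<1$.
A state has fewer than $|V|$ arcs, so eq.\ (\ref{eq:rew}) holds with $\delta=\varepsilon/2$.
This gives our main result.

\begin{property}
\label{p:main}
On directed networks with $\rho\le1$, every $\phi$-ensemble is tractable. In particular, $Z(A,B)$ and $Z_N$ can be approximated, and their states sampled, in time polynomial in the input length and in $1/\varepsilon$, uniformly in the number of passengers.
\end{property}

Exact evaluation cannot be expected.
For $I=\emptyset$ the sum $Z(\cO,\cD)$ is the permanent of an arbitrary nonnegative matrix, which is \#P-hard \cite{valiant}.

The thermodynamic functions follow by averaging.
Put $u_*=\sum_e|u_e|$, so that $|\bar U|\le u_*$.
Then $O(\varepsilon^{-2})$ samples give $\langle\bar U\rangle$ and $\Var(\bar U)$ with additive errors of order $\varepsilon u_*$ and $\varepsilon u_*^2$.
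They also give the entropy $S=\beta\langle\bar U\rangle+\ln Z_N$ with an error of order $\varepsilon(1+|\beta|u_*)$.

\subsection{The grand canonical ensemble}

The sum $\Xi(z)$ has at most $|\cO|+1$ terms.
We estimate each of them by Property \ref{p:main}, taking medians of repeated runs to make failure unlikely.
To sample, we first draw $N$ and then a canonical state.
The grand canonical ensemble is thus tractable for every rational $z>0$.

To study its fluctuations, consider
\begin{equation}
\cZ(p,q)=\sum_{|A|=|B|}Z(A,B)\,p^{\cO\setminus A}q^B.
\end{equation}
Let $\rho<1$, and let $\Omega_0$ be $\Omega$ without the stubs of destinations.
The polynomial
\begin{equation}
P(x,p)=\prod_{o\in\cO}(p_o+X_o)\prod_{v\in I}X_v
\end{equation}
is Lorentzian and involves $x_\omega$ only for $\omega\in\Omega_0$.
Let $Q(y,q)$ be $M_2$ with $x_\omega$ renamed $y_\omega$ for $\omega\in\Omega_0$ and $x_{d^\dagger}$ renamed $q_d$.
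By (L2), the polynomial
\begin{equation}
\prod_{\omega\in\Omega_0}\Big(\frac{\partial}{\partial x_\omega}+\frac{\partial}{\partial y_\omega}\Big)\,PQ\;\Big|_{x=y=0}
\label{eq:contr}
\end{equation}
is Lorentzian.
The operation keeps the terms which contain exactly one of $x_\omega,y_\omega$ for every $\omega\in\Omega_0$.
In such a term the elements selected in $P$ are $F\cap\Omega_0$, where $F$ is the base selected in $Q$.
Let $A$ be the set of origins which own an element of $F$, and let $B=\{d:d^\dagger\notin F\}$.
Then $|F|=|R|$ forces $|A|=|B|$, so $F$ is a signpost set of type $(A,B)$.
By eq.\ (\ref{eq:id}), expression (\ref{eq:contr}) equals $H\cZ$.
Hence $\cZ$ is Lorentzian, and the case $\rho=1$ follows by taking a limit.

Write $\sigma=|\cO|$.
Setting all $p_o$ equal and all $q_d$ equal, we see from (L3) that $Z_N/\binom\sigma N$ is log-concave without internal zeros.

Next let $n_o=1$ if the origin $o$ is idle and $n_d=1$ if the destination $d$ is used, with the value 0 otherwise.
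Evaluate the Hessian of $\ln\cZ$ at $p_o=1$, $q_d=z$, and multiply each row and column by the value of its variable.
Since $\cZ$ is multi-affine, the result is the covariance matrix of the $n_t$ minus the diagonal matrix of their means.
It is negative semidefinite, so for all real $c_t$
\begin{equation}
\Var\Big(\sum_{t\in\cO\cup\cD}c_tn_t\Big)\le\sum_{t\in\cO\cup\cD}c_t^2\langle n_t\rangle.
\label{eq:cov}
\end{equation}
Put $\nu=\langle N\rangle/\sigma$, $c_o=-\nu$ and $c_d=1-\nu$.
The sum on the left becomes $N-\nu\sigma$, and the right side becomes $\sigma\nu(1-\nu)$.

Finally, $Z_N$ is itself log-concave.
Each $N$ with $Z_N>0$ therefore gives a largest term of $\Xi(z)$ for some $z>0$, and there are at most $\sigma+1$ terms.
We collect these conclusions.

\begin{property}
\label{p:fluct}
For $\rho\le1$ the grand canonical ensemble is tractable and $\cZ$ is Lorentzian. At every chemical potential, eq.\ (\ref{eq:cov}) holds and
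\begin{equation}
\Var(N)\le\langle N\rangle\Big(1-\frac{\langle N\rangle}{\sigma}\Big).
\end{equation}
The two ensembles are equivalent in the sense that, whenever $Z_N>0$,
\begin{equation}
0\le\inf_{z>0}\ln\frac{\Xi(z)}{z^NZ_N}\le\ln(\sigma+1).
\end{equation}
\end{property}

In ref.\ \cite{mw} each market has the bosonic variance $\langle N_k\rangle+\langle N_k\rangle^2$.
With exclusion, eq.\ (\ref{eq:cov}) shows that the number of arrivals in any group of destinations has variance at most equal to its mean.
Reversing all arcs gives the same bound for departures.
Related log-concavity for the unweighted number of linked pairs $(A,B)$ follows from ref.\ \cite{ru}.

\subsection{The limits of tractability}
\label{s:limits}

Let all arcs have the same weight $\lambda$, and let all out-degrees be at most $\Delta\ge2$.
Then $\rho\le\Delta\lambda$, so Property \ref{p:main} applies for $\lambda\le1/\Delta$.
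The standard amplification argument (cf.\ ref.\ \cite{jvv}) shows that it cannot be extended.

Fix a rational $\lambda>1/\Delta$.
It is NP-complete to decide whether a digraph with $k$ vertices and out-degrees at most 2 has a path from $o$ to $d$ through all its vertices.
This follows from ref.\ \cite{plesnik} by splitting one vertex into $o$ and $d$.
Replace each arc by a chain consisting of one new vertex followed by $m$ layers of $\Delta$ new vertices.
Join the tail to the single vertex, each stage completely to the next, and the last layer to the head.
Out-degrees remain at most $\Delta$, and the paths through one chain have total weight $\Lambda=\lambda^2(\Delta\lambda)^m$.
Choose $m=O(k)$ so that $\Lambda\ge2^{k+3}$.

A path of $j$ arcs in the original digraph now contributes $\Lambda^j$ to $Z(\{o\},\{d\})$.
There are at most $2^k$ paths from $o$ to $d$.
Those which miss a vertex contribute at most $2^k\Lambda^{k-2}\le\Lambda^{k-1}/8$ in total, whereas a path through all vertices contributes $\Lambda^{k-1}$.
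An estimate within a factor 2 therefore decides the problem.
A sample within distance $1/4$ of the Boltzmann law does so too, with probability greater than $1/2$.

The freedom to pair origins with destinations is needed as well.
Deciding whether two prescribed pairs can be joined by disjoint directed paths is NP-complete \cite{fhw}, and the answer does not depend on the weights.
Hence

\begin{property}
\label{p:hard}
Assume ${\rm NP}\ne{\rm RP}$. For out-degrees at most $\Delta$ and a fixed common weight $\lambda$, the canonical ensemble is tractable if and only if $\lambda\le1/\Delta$. Thus $\rho\le1$ cannot be replaced by $\rho\le1+\delta$ for any fixed $\delta>0$. With two prescribed origin--destination pairs the ensemble is intractable at every temperature.
\end{property}

\section{Applications}

\subsection{Case study 1: all markets of a network}

Let $\cG$ be a network of $\Gamma$ airports of unit transmittance, with weight matrix $W$.
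The grand canonical ensemble of ref.\ \cite{mw} gives all markets the same chemical potential, so the pairing of origins with destinations is free.
Attach to every airport its own origin and its own destination by arcs of weight 1.
This leaves $\rho$ unchanged.

The sum $\Xi(z)$ now runs over all sets of disjoint routes in all $\Gamma(\Gamma-1)$ markets at once.
A route consisting of a single airport represents the no-trip alternative, which occupies that airport.
Properties \ref{p:main} and \ref{p:fluct} apply for every $N$ and every $\mu$, with $\sigma=\Gamma$.

The no-trip alternative can be excluded when $z<1$ and $\rho\le1-z$, by means of the identity
\begin{equation}
\Xi_{\rm excl}(z,W)=(1-z)^\Gamma\,\Xi\Big(\frac z{1-z},\frac W{1-z}\Big).
\end{equation}
To check it, distribute the prefactor over the airports.
An airport on no proper route has weight $(1-z)[1+z/(1-z)]=1$.
A route $r$ with $j\ge1$ segments occupies $j+1$ airports and has weight
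\[
(1-z)^{j+1}\,\frac z{1-z}\,\frac{w(r)}{(1-z)^j}=z\,w(r).
\]

With disutility $u$ per segment, the condition $\rho\le1$ reads $\beta u\ge\ln\rho_0$, where $\rho_0$ is the spectral radius of the adjacency matrix.
For the maximum connectivity, hub-and-spoke and spider-web networks of ref.\ \cite{mw}, $\rho_0$ equals $\Gamma-1$, $\sqrt{\Gamma-1}$ and $1+\sqrt\Gamma$, respectively.
No symmetry is needed, however.
Every network with at most $\Delta$ connections leaving each airport is covered for $\beta u\ge\ln\Delta$, whatever its size.

\subsection{Case study 2: congested links}

We now let many passengers share a link, and we take $\beta>0$.
Let $\cG$ have $m$ links and no loops.
The $j$-th traversal of the link $\ell$ costs $c_\ell(j)\in\mathbb R\cup\{+\infty\}$, which is nondecreasing in $j$.
Put
\begin{equation}
g_\ell(f)=\exp\Big(-\beta\sum_{j=1}^fc_\ell(j)\Big),\qquad w_\ell=g_\ell(1).
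\end{equation}
We assume that $g_\ell(f)$ is rational and computable in time polynomial in $f$ and the input length.
The sequence $g_\ell$ is log-concave without internal zeros, and
\begin{equation}
g_\ell(f+1)\le w_\ell\,g_\ell(f).
\label{eq:mono}
\end{equation}
Here $W$ is the matrix of the free-flow weights $w_\ell$, and we assume that a rational $\bar\rho$ with $\rho<\bar\rho<1$ is given.

As in the recursive logit model, a route is now any walk with at least one link.
Passenger $i$ has rational weights $\alpha_i\ge0$ for the starting node, and all passengers share rational weights $\gamma\ge0$ for the final node.
The statistical sum is
\begin{equation}
Y=\sum_{r_1,\ldots,r_N}\ \prod_{i=1}^N\alpha_i(o_i)\,\gamma(d_i)\ \prod_\ell g_\ell(f_\ell),
\label{eq:Y}
\end{equation}
where $r_i$ leads from $o_i$ to $d_i$ and $f_\ell$ is the total number of traversals of $\ell$.
It is finite by eq.\ (\ref{eq:mono}).
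We assume $Y>0$ when taking averages; if $Y=0$, the sum $\tilde Y$ below vanishes too.

Call a link {\it cyclic} if it lies on a directed cycle, and {\it acyclic} otherwise.
On cyclic links we require the cost to be {\it admissible}, meaning that for every $K\ge1$ the polynomial
\begin{equation}
J_{\ell,K}(x)=\sum_{f=0}^K\binom Kf g_\ell(f)\Big(\frac xK\Big)^f
\label{eq:J}
\end{equation}
has only real zeros.
Equivalently, $g_\ell$ is a multiplier sequence \cite{ps}, and so sums of admissible costs are admissible.
Examples are:
\begin{enumerate}
\item Affine costs $c(j)=u+b(j-1)$ with $b\ge0$, by Laguerre's theorem applied to a Gaussian (cf.\ ref.\ \cite{cc}).
\item Choice among $C$ equal seats, $g(f)=w^f\prod_{j<f}(1-j/C)$.
Here $\sum_fg(f)x^f/f!=(1+wx/C)^C$ has only real zeros, which suffices by ref.\ \cite{ps}.
\item Costs with $c(j+1)\ge c(j)+\beta^{-1}\ln4$ for all $j$, with or without a hard capacity.
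The coefficients $t_f$ of eq.\ (\ref{eq:J}) then obey $t_f^2\ge4t_{f-1}t_{f+1}$, and Hutchinson's theorem applies \cite{hutch}.
\end{enumerate}

We reduce eq.\ (\ref{eq:Y}) to a $\phi$-ensemble.
Fix an integer $K\ge N$ and put $\theta(f)=\prod_{j=0}^{f-1}(1-j/K)$, which vanishes for $f>K$.

For a cyclic link, factorize $J_{\ell,K}(x)=\prod_{j=1}^K(1+s_{\ell j}x)$ with $s_{\ell j}\ge0$.
Comparing coefficients gives
\begin{equation}
f!\,e_f(s_\ell)=g_\ell(f)\,\theta(f),\qquad\sum_js_{\ell j}=w_\ell.
\label{eq:seats}
\end{equation}
Represent this link by $K$ interior vertices, its {\it seats}, with entry weights $s_{\ell j}$.
Represent an acyclic link by $K$ destinations, its {\it entrances}, with entry weight 1, and by $K$ origins, its {\it exits}.
A passenger boards a link at a seat or an entrance and leaves it from a seat or an exit.
The arcs of the new graph $G$ are the following, those of weight zero being omitted.
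\begin{enumerate}
\item If $\ell'$ starts where $\ell$ ends, each leaving vertex of $\ell$ is joined to each boarding vertex of $\ell'$.
The arc has the entry weight of its head.
\item Passenger $i$ has an origin joined to every boarding vertex.
The arc has the entry weight of its head times $\alpha_i$ of the starting node of the link.
\item Every leaving vertex is joined to its own {\it final} destination.
The arc has the weight $\gamma$ of the end node of the link.
\end{enumerate}
Closed walks in $G$ use only seats.
By eq.\ (\ref{eq:seats}), those of each length have the same total weight as the closed walks of that length in $\cG$.
The two weight matrices thus have equal traces of all powers, and hence the same spectral radius.

For an acyclic link define, in the variables of its exits and entrances,
\begin{equation}
\phi_\ell=\sum_{f=0}^K\frac{f!\,g_\ell(f)}{K^{2f}}\,e_f(\xi_\ell)\,e_{K-f}(\eta_\ell).
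\end{equation}
This is the polarization in (L3) with $b_f=g_\ell(f)\theta(f)K^{-f}$.
That sequence is log-concave without internal zeros, so $\phi_\ell$ is Lorentzian.
Let $\phi$ be the product of all the $\phi_\ell$, the $N$ variables of the passengers' origins, and $e_{mK-N}$ of the variables of the $mK$ final destinations.
It is Lorentzian by (L2), and taking $f=0$ in every $\phi_\ell$ gives a nonzero coefficient.

A state of this $\phi$-ensemble uses equally many entrances and exits of each acyclic link, say $f_\ell$.
Join these by one of the $f_\ell!$ bijections, and give each bijection an equal share of the weight.
No closed chain can arise, because the link lies on no cycle.
We therefore obtain $N$ walks in $\cG$, one for each passenger.
In addition, the traversals of each link receive distinct seats, or distinct entrances and distinct exits.
This correspondence is one-to-one.

Now sum over the seats, entrances and exits for fixed walks.
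A cyclic link contributes $g_\ell\theta$, by eq.\ (\ref{eq:seats}).
An acyclic link contributes $[K^{f_\ell}\theta]^2g_\ell/K^{2f_\ell}=g_\ell\theta^2$.
Hence $\tilde Y=Z_\phi$ is the sum (\ref{eq:Y}) with each term multiplied by
\begin{equation}
\vartheta=\prod_{\rm cyclic}\theta(f_\ell)\prod_{\rm acyclic}\theta(f_\ell)^2\ \ge\ 1-\frac1K\sum_\ell f_\ell^2.
\label{eq:theta}
\end{equation}
The inequality follows from $1-\theta(f)\le f^2/(2K)$.

It remains to bound the loads in the ensemble (\ref{eq:Y}).
A {\it return} to $\ell$ is a walk which starts at the head of $\ell$ and ends with its first traversal of $\ell$.
Let $\tau$ be the total free-flow weight of the returns, and let $\tau'$ be the same quantity for the weights $w/\bar\rho$.
The sum over all walks converges for the latter weights, and different sequences of returns give different walks, so $\tau'<1$.
Each return contains at least one link, so $\tau\le\bar\rho\tau'<\bar\rho$.

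Suppose passenger $i$ traverses $\ell$ exactly $n_{i\ell}=k\ge1$ times.
Delete the $k-1$ returns which follow the first traversal.
The endpoints of the route do not change, and the old state is determined by the new state and the deleted returns.
By eq.\ (\ref{eq:mono}), the old weight is at most the new weight times the free-flow weight of those returns.
Therefore ${\cal P}(n_{i\ell}=k)\le\bar\rho^{\,k-1}$, and
\begin{equation}
\langle f_\ell^2\rangle\le N\sum_i\langle n_{i\ell}^2\rangle\le N^2\sum_{k\ge1}k^2\bar\rho^{\,k-1}\le\frac{2N^2}{(1-\bar\rho)^3}.
\end{equation}
Taking
\begin{equation}
K=\Big\lceil\frac{8mN^2}{\varepsilon(1-\bar\rho)^3}\Big\rceil
\end{equation}
in eq.\ (\ref{eq:theta}) gives $\langle\vartheta\rangle\ge1-\varepsilon/4$.

The numbers $s_{\ell j}$ may be irrational.
The nonzero ones are the negative reciprocals of the zeros of a rational polynomial of polynomial bit length.
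They can be approximated from below within a factor $1-\varepsilon/(4mK)$ in polynomial time \cite{pan}.
This does not increase $\rho$.
A state occupies at most $mK$ seats, so its weight changes by a factor in $[1-\varepsilon/4,1]$.

We apply Property \ref{p:main} with accuracy $\varepsilon/4$ and use eq.\ (\ref{eq:rew}) for the two changes of weights.
To sample, we also choose the bijections uniformly.
The outcome is

\begin{property}
\label{p:cong}
Let $\rho<\bar\rho<1$. Let the costs be nondecreasing on all links and admissible on the cyclic ones. Then $Y$ can be estimated within $1\pm\varepsilon$, and the Gibbs law of $(r_1,\ldots,r_N)$ can be sampled within distance $\varepsilon$, in randomized time polynomial in the input length, $N$, $1/(1-\bar\rho)$ and $1/\varepsilon$.
\end{property}

With affine costs, the only condition left is $\rho<1$.
This is the condition under which the uncongested recursive logit sums converge, and there is no restriction on the strength of the congestion.

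\subsection{Case study 3: flight schedules}

In a flight schedule a node is an airport at a given time, so the network is acyclic.
Every walk is then self-avoiding and $\rho=0$.
Property \ref{p:cong} holds with $\bar\rho=1/2$ at every positive temperature, for arbitrary nondecreasing costs.
A plane with $C$ places and a flat fare is described by a cost which is constant for $j\le C$ and infinite beyond.

Concentrating each $\alpha_i$ and $\gamma$ on a single node describes passengers with prescribed origins and one destination.
This includes all symmetric network congestion games on acyclic graphs, where ref.\ \cite{kleer} treated the extension-parallel ones.
Reversing the links describes one origin with prescribed destinations.
This gives a polynomial-time sampler for the model of ref.\ \cite{qs} with one origin and nondecreasing costs.

\section{Conclusions and final remarks}

We have shown that the equilibrium thermodynamics of route choice remains computable when passengers exclude each other, on every network with $\rho\le1$ and for any number of passengers.
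Letting every unused vertex carry a signpost, and counting bases of a transversal matroid instead of matchings, removes the closed circuits exactly.
The same representation bounds the fluctuations and extends to congestion costs.
The spectral condition cannot be relaxed in the worst case, and a general fixed origin--destination matrix is out of reach unless NP${}={}$RP.

The results are theoretical, and no simulations were performed.
The running time inherits the high polynomial degree of (CL) and is polynomial in $N$, not in $\ln N$.

Three questions remain open here:
\begin{itemize}
\item Can admissibility be dropped on cyclic links?
A flat cost with hard capacity 2 is the simplest case which we do not cover.
\item In Property \ref{p:cong}, a route on a cyclic network may revisit an airport.
Can each passenger be kept self-avoiding while several passengers share an airport?
\item Can the special form of $\cM$ be used to obtain an algorithm fast enough for real networks?
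\end{itemize}

\end{document}
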